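\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Claim}[equation]{Claim}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\e}{\varepsilon}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sk}{\mathsf k}
\newcommand{\bk}{\mathbf k}

\begin{document}
\title{Moments of the lattice point remainder for a random lattice in a ball}
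\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact order of every moment of the lattice point remainder for a ball of radius $t$, averaged over a compact set of lattices, in all sufficiently large dimensions $n$. The remainder has size $t^{(n-1)/2}$ in $L^p$ precisely when $p\le 2(n-1)(n+2)/(n-3)$. In every dimension $n\ge2$ we prove a limit law, together with asymptotic formulas for the mean square and all other moments of order less than $2n$.
\end{abstract}

\section{Introduction}
For $X\in\GL_n(\R)$, denote by $N_X(t)$ the number of points of $X\Z^n$ in $t\Omega$, where $\Omega$ is the closed unit ball, and put $E_X(t)=N_X(t)-\vol(t\Omega)/|\det X|$. We fix a compact set $L_0\subseteq\GL_n(\R)/\GL_n(\Z)$ of positive measure, scale the Haar measure $\mu$ so that $\mu(L_0)=1$, and write $\E_0[f]=\int_{L_0}f\,d\mu$. With $\|k\|_X=\|(X^{-1})\T k\|$, a formal use of Poisson summation gives
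\[
E_X(t)\approx\frac{t^{(n-1)/2}}{\pi|\det X|}\sum_{k\ne0}\frac{\cos(2\pi t\|k\|_X-(n+1)\pi/4)}{\|k\|_X^{(n+1)/2}}.
\]
The amplitudes are square summable, so random phases would produce a remainder of size $t^{(n-1)/2}$ in every $L^p$. On the other hand, the remainder can be as large as $t^{n-2}$ when $X\T X$ is within $t^{-2}$ of a multiple of a fixed integer matrix. Such lattices form a set of measure about $t^{-(n-1)(n+2)}$.

G\"otze \cite{G98} conjectured that $E_X(t)=O(t^{(n-1)/2+\e})$ for almost every $X$. For $n\ge5$ he proved that
\begin{equation}\label{gotze}
|E_X(t)|\le Ct^{n-2}\qquad(t\ge1),
\end{equation}
where $C$ depends only on $n$ and on upper and lower bounds for the eigenvalues of $X\T X$; see \cite{G04}, and \cite{BG} for $n\ge9$.

The conjectured exponent is known in mean square. For $n=2,3$, Hofmann, Iosevich and Weidinger \cite{HIW} obtained it for diagonal lattices, and Holmin \cite{Hol} proved that $\E_0[|E_X(t)|^2]=O(t^{n-1}(\log t)^{m})$ for some $m$. The best bound we know of is due to Kelmer \cite{Kel}, who averaged over shears to get $O(t^{n-1}(\log t)^2)$ in every dimension. Trevisan \cite{Tre} proved that $E_X(t)/\sqrt t$ has a limit law for random unimodular lattices in the plane, and announced a limit law in higher dimensions in \cite{Tre0}.

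We show that in large dimensions the two effects described above account for all moments, with no logarithmic loss.

\begin{Theorem}\label{main}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$ and $L_0$ has nonempty interior, then for every real $p>0$,
\[
\E_0\big[|E_X(t)|^p\big]=\Theta\big(t^{p(n-1)/2}+t^{p(n-2)-(n-1)(n+2)}\big)
\]
as $t\to\infty$. The upper bound holds for every compact $L_0$.
\end{Theorem}

The two terms are equal at
\[
p_n=\frac{2(n-1)(n+2)}{n-3}=2n+8+\frac{20}{n-3}.
\]
Thus the $L^p$ norm of the remainder is $O(t^{(n-1)/2})$ if and only if $p\le p_n$.

Below this exponent we obtain asymptotic formulas, and for $p<2n$ they hold in every dimension. Attach to each pair $\pm k$ of primitive integer vectors a uniform variable $\vartheta_k\in\R/\Z$, independently of each other and of $X\in L_0$. Put $\vartheta_{jk}=|j|\vartheta_k$ and define the $L^2$-convergent series
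\[
Z=\frac1{\pi|\det X|}\sum_{k\ne0}\frac{\cos(2\pi\vartheta_k-(n+1)\pi/4)}{\|k\|_X^{(n+1)/2}}.
\]

\begin{Theorem}\label{limit}
For every $n\ge2$, the variable $t^{-(n-1)/2}E_X(t)$ converges in law to $Z$. The formula
\[
\E_0\big[|E_X(t)|^p\big]\sim\E\big[|Z|^p\big]\,t^{p(n-1)/2}
\]
holds for $0<p<2n$, and for $0<p<p_n$ if $n\ge n_0$. It fails for every $p\ge p_n$ if $n\ge4$ and $L_0$ has nonempty interior.
\end{Theorem}

In particular, the bounds of Holmin and Kelmer for $\E_0$ can be replaced by an asymptotic formula.

\begin{Corollary}\label{variance}
For every $n\ge2$,
\[
\E_0\big[|E_X(t)|^2\big]\sim\frac{t^{n-1}}{\pi^2}\,\E_0\Big[|\det X|^{-2}\sum_{k\ne0}\|k\|_X^{-n-1}\Big].
\]
\end{Corollary}

Several of our tools come from earlier work. Bounding theta sums by the number of short vectors in a lattice of twice the dimension is the approach of \cite{G04,BGHM}. The iteration in Section \ref{low} is that of Eskin, Margulis and Mozes \cite{EMM}. The mean value computation in Section \ref{conclude} is of the kind developed by Str\"ombergsson and S\"odergren \cite{SS} for a lattice and its dual. The passage to independent phases follows \cite{HB,Ble,Tre}. The main new estimates are Lemma \ref{count}, which gives square root cancellation up to the moment $2n-2$, and Lemma \ref{many}, which shows that the theta sum of a random form is rarely large at many frequencies.

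Sections \ref{setup} to \ref{conclude} contain the proof of the upper bound in Theorem \ref{main}. The lower bound, Theorem \ref{limit} and Corollary \ref{variance} are proved in Section \ref{last}.

\begin{Remark}
We expect Theorem \ref{main} to hold for all $n\ge4$, but we do not prove this. The constant $n_0$ can be computed from the proof and is very large. For $4\le n<n_0$, the asymptotic formula remains open in the range $2n\le p<p_n$.
\end{Remark}

\section{Notation}
We write $e(x)=e^{2\pi ix}$ and $Q[k]=k\T Qk$. The letters $C,c$ denote large and small positive constants. These, and the constants in $\ll$ and $\asymp$, may depend on $n,p,\e,L_0$ and on fixed cutoffs. Sums over the parameters $K,A,d$ run over powers of two that are at least $1$.

For a lattice $\Gamma$, let $\nu(\Gamma)$ be the number of its points in the closed unit ball. A set covered by $M$ balls of radius $1/2$ contains at most $M\nu(\Gamma)$ points of $\Gamma$.

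The remainder depends only on $Q=X\T X$. Lift $L_0$ to a relatively compact subset of $\GL_n(\R)$. Then $Q$ and $Q^{-1}$ have bounded densities, compactly supported in the cone of positive definite matrices. For upper bounds we may therefore use Lebesgue measure on a fixed closed cube $\mathcal Q$ in this cone. Unless stated otherwise, $\P$, $\E$ and $\|\cdot\|_p$ refer to this measure, normalized.

A \emph{weight} is an even Schwartz function $\omega\ge0$ on the symmetric matrices such that $\widehat\omega$ is nonnegative and compactly supported. There is a weight with $\omega\ge1$ on $\mathcal Q$, and there is one with $\widehat\omega\ge1$ on any given ball.

\section{Setup}\label{setup}
We will split the remainder into pieces of the following form.

\begin{Definition}
Fix a compact interval $I\subset(0,\infty)$ and a nonnegative $\phi\in C_c^\infty(\R^n)$. Let $K,A\ge1$ and $\lambda=AK^2$. A \textbf{block} with parameters $K,A$ is a function
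\[
F(Q)=K^{-(n+1)/2}\sum_{k\in\Z^n}\phi(k/K)\,g(Q[k]),\qquad g(y)=\int_Ib(\xi)\,e(A\xi y/2)\,d\xi,
\]
with $|b|\le\lambda^{1/2}$. It is \textbf{tame} if $|g|\le1$ everywhere or $|b|\le K$ everywhere.
\end{Definition}

Choose a real even Schwartz function $\rho$ such that $\widehat\rho$ has compact support and equals $1$ near $0$. Put $\Psi(y)=\int_y^\infty\rho$ and $\psi(y)=\Psi(2y)-\Psi(y)$. Then $\psi$ is a Schwartz function and $\widehat\psi$ has compact support in $\R\setminus\{0\}$. The sum $\Psi(y)+\sum_A\psi(Ay)$ is $1$ for $y<0$ and $0$ for $y>0$. Hence, for almost every $X$,
\[
N_X(t)=\sum_k\Psi(Q[k]-t^2)+t^{(n-1)/2}\sum_AS'_A,\qquad S'_A=t^{-(n-1)/2}\sum_k\psi\big(A(Q[k]-t^2)\big).
\]

We apply Poisson summation to $\Psi(\|v\|^2-t^2)=\int\rho(u)\chi_{r\Omega}(v)\,du$, where $r=\sqrt{t^2+u}$ and $u\ge-t^2$. The zero frequency gives the volume term up to an arbitrary negative power of $t$, because the moments of $\rho$ of positive order vanish. The frequencies $\|w\|\ge Ct$ are also negligible. Indeed, the gradient of our function is $-2v\int\widehat\rho(\xi)e(\xi(\|v\|^2-t^2))\,d\xi$. It may be cut off smoothly to $\|v\|\le2t$, and there the phase $\xi\|v\|^2-w\cdot v$ has gradient $\gg\|w\|$. With a smooth dyadic partition of unity $\sum_K\varphi(\cdot/K)$ on the nonzero frequencies, we get
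\begin{equation}\label{decomp}
t^{-(n-1)/2}E_X(t)=\sum_{K\le Ct}S_K+\sum_AS'_A+O(1/t),
\end{equation}
where
\[
S_K=\frac{t^{-(n-1)/2}}{|\det X|}\int_{|u|\le t}\rho(u)\sum_{k\neq0}\varphi(\|k\|_X/K)\,\widehat{\chi_{r\Omega}}\big((X^{-1})\T k\big)\,du.
\]

The asymptotic expansion of the Bessel function $J_{n/2}$ gives
\begin{equation}\label{bessel}
\widehat{\chi_{r\Omega}}(w)=\pi^{-1}r^{(n-1)/2}\|w\|^{-(n+1)/2}\operatorname{Re}\big(a(r\|w\|)\,e(r\|w\|)\big),
\end{equation}
where $a^{(j)}(y)\ll_jy^{-j}$ for $y\ge1$ and $a(y)\to e(-(n+1)/8)$ as $y\to\infty$. Thus, apart from the factor $K^{-(n+1)/2}/|\det X|$, the terms of $S_K$ are values at $y=Q^{-1}[k]/K^2$ of functions $a_1(y)e(\pm rK\sqrt y)$. Here $a_1$ has bounded derivatives and support in a fixed compact subset of $(0,\infty)$. The Fourier transform of such a function is $O((tK)^{-1/2})$ by the second derivative test, and it decays rapidly outside the frequencies $\asymp tK$. Consequently, up to $O(1/(tK))$ and a constant factor, $|S_K|$ is bounded by an average of absolute values of tame blocks in the variable $Q^{-1}$, with parameters $K$ and $\max(1,t/K)$.

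Fourier inversion of $\psi$ shows in the same way that, up to $O(1/(tA))$ and a constant factor, $|S'_A|$ is bounded by the absolute value of a tame block with parameters $t$ and $A$. We also have the trivial bounds
\begin{equation}\label{trivial}
S_K\ll K^{(n-1)/2},\qquad S'_A\ll t^{(n-1)/2},\qquad\|S'_A\|_p\ll t^nA^{-1/p}\quad(p\ge1).
\end{equation}
The second holds because a shell of radius $t$ and width $1$ contains $O(t^{n-1})$ lattice points. The third is obtained term by term.

\begin{Claim}\label{first}
The upper bound in Theorem \ref{main} follows if, for large $n$, every tame block satisfies
\begin{equation}\label{goal}
\|F\|_{p_n}\ll K^{-c}+A^{-c}.
\end{equation}
\end{Claim}
\begin{proof}
By \eqref{trivial} we may discard the terms $A>t^C$ in \eqref{decomp}. Summing \eqref{goal} over the others gives $\|E_X(t)\|_{p_n}\ll t^{(n-1)/2}$. For smaller $p$ use H\"older's inequality. For larger $p$ use \eqref{gotze} and the identity $p_n(n-3)/2=(n-1)(n+2)$.
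\end{proof}

\section{Moments of order at most \texorpdfstring{$2n-2$}{2n-2}}\label{low}
In this section $n\ge2$ is arbitrary. For an integer $s\ge1$ and a tuple $\bk=(k_1,\dots,k_{2s})$ of integer vectors of length $O(K)$, put
\[
P_\bk(A)=\vol\Big\{\xi\in I^{2s}:\Big\|\sum_i\pm\xi_ik_ik_i\T\Big\|\le C/A\Big\},
\]
with $s$ plus signs followed by $s$ minus signs. Define $P'_\bk$ in the same way, with $2C$ in place of $C$ and a fixed compact interval $I'\subset(0,\infty)$ containing $I$ in its interior.

Let $\zeta_1,\dots,\zeta_{2s}\ll K^2$ be the singular values of the linear map $\xi\mapsto\sum\pm\xi_ik_ik_i\T$, and put $\Pi(A)=\prod_j\min(1,1/(A\zeta_j))$. If $P_\bk(A)>0$, then by translating a solution we see that
\begin{equation}\label{Pi}
P_\bk(A)\ll\Pi(A),\qquad\Pi(A_0)\ll P'_\bk(A_0)\quad(A_0\le A).
\end{equation}

\begin{Lemma}\label{compare}
Let $\omega$ be a weight and $s\ge1$. The inequality
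\[
\int|F|^{2s}\omega\ll K^{-s(n+1)}(A_0K^2)^s\sum_\bk P'_\bk(A_0)\prod_i\phi(k_i/K)
\]
holds with $A_0=A$ for every block, and with any $A_0\in[1,A]$ for a tame block.
\end{Lemma}
\begin{proof}
Expand the power. Since $\widehat\omega$ has compact support, the integral belonging to $\bk$ is $O(\|b\|_\infty^{2s}P_\bk(A))$. This proves the first assertion, and the second when $|b|\le K$. If $|g|\le1$, the integral is also $O(1)$, and hence $O(\min(1,f(A)))$, where $f(A)=(AK^2)^s\Pi(A)$. Now $\log f$ is concave in $\log A$, and $f(K^{-2})\asymp1$. So $\min(1,f(A))\ll f(A_0)$, and \eqref{Pi} finishes the proof.
\end{proof}

\begin{Lemma}\label{count}
If $1\le s\le n-1$ and $1\le A\le K^{n-s-1}$, then
\[
\sum_\bk P_\bk(A)\ll(AK^2)^{-s}K^{sn+\e}.
\]
\end{Lemma}

As $I$ and $C$ are arbitrary, the lemma applies to $P'_\bk$ as well. Together, the two lemmas show that for $1\le s\le n-1$,
\begin{equation}\label{lowmoment}
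\int|F|^{2s}\omega\ll K^{-s+\e}\qquad\text{if $F$ is tame or $A\le K^{n-s-1}$.}
\end{equation}

We prepare the proof of Lemma \ref{count} with an estimate on the orthogonal group of $J=\diag(1_s,-1_s)$. Let $\mathcal K=\mathrm O_s(\R)\times\mathrm O_s(\R)$. Let $e_i\in\R^{2s}$ have the entry $1/\sqrt2$ in positions $i$ and $s+i$ and zeros elsewhere, and put $f_i=Je_i$. For $K_1\ge\dots\ge K_s\ge1$, let $\sa=\sa(K_1,\dots,K_s)$ multiply $e_i$ by $K_i$ and $f_i$ by $1/K_i$.

The positive roots $\gamma$ take the values $K_i/K_j$ and $K_iK_j$ ($i<j$) on $\sa$. Choose root vectors with $\sa^{-1}E_\gamma\sa=\gamma(\sa)E_\gamma$. The matrices $E_\gamma-E_\gamma\T$ form a basis of the Lie algebra of $\mathcal K$. If
\begin{equation}\label{rotation}
Y=\sum_\gamma y_\gamma\,\gamma(\sa)^{-1}(E_\gamma-E_\gamma\T),\qquad|y_\gamma|\le c,
\end{equation}
then $\sa^{-1}e^Y\sa$ is close to the identity.

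\begin{Lemma}\label{step}
Let $s\le n-1$, $T\ge2$ and $\sk\in\mathcal K$. Suppose that $K_1=\dots=K_l=R$, and put $\sbb=\sa(T,\dots,T,1,\dots,1)$, with $l$ entries $T$. Choose $Y$ uniformly as in \eqref{rotation}, using only the roots with $\gamma(\sbb)>1$. Choose independently a diagonal matrix $D$ with uniform entries in $[-c,c]$, and set
\[
h=\sbb^{-1}g_1g_2,\qquad g_1=\sa^{-1}e^Y\sa,\qquad g_2=\sa^{-1}\sk\,e^{D/R^2}\sk^{-1}\sa.
\]
Then every decomposable unit vector $v\in\bigwedge^r\R^{2s}$ satisfies
\[
\E_{Y,D}\|hv\|^{-n}\ll(\log T)^s\,T^{l(n-s-1)},
\]
uniformly in $\sa,\sk,T$ and $v$.
\end{Lemma}
\begin{proof}
The matrix $J(h^{-1})\T J$ is obtained from $h$ by changing the sign of $D$, and $\det h\asymp1$. Passing to the orthogonal complement, we may therefore assume that $r\le s$. If $L$ is the subspace represented by $v$, then $\|hv\|^{-n}$ is proportional to the volume of the set of matrices $M\in L^n$ all of whose columns satisfy $\|hx\|\le1$. We bound the probability of this event for a fixed $M$.

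Let $x^1,\dots,x^r$ be the principal semiaxes of the ellipsoid $M\Omega$, with lengths $\sigma_1\ge\dots\ge\sigma_r$. Let $j$ of these lengths exceed a large constant. The event implies $\|hx^i\|\ll1$, and so $\sigma_1\ll T$. Write $x=(x_+,x_0,x_-)$ according to the eigenvalues $T,1,1/T$ of $\sbb$. Since $g_1,g_2$ are close to the identity, the event is impossible unless $\|x_+\|\ge\|x\|/2$ on the span of $x^1,\dots,x^j$. Assume this; in particular $j\le l$.

We first use $D$. The matrix $\sbb^{-1}g_1$ preserves $J$. So the vectors $z^i=\sk^{-1}\sa x^i$ must satisfy
\[
\langle Je^{2D/R^2}z^i,z^{i'}\rangle\ll1\qquad(i,i'\le j).
\]
Their lengths and their Gram--Schmidt lengths are both $\asymp R\sigma_i$. By Gaussian elimination with bounded multipliers, we may arrange that each $z^i$ has a pivot coordinate of size $\asymp R\sigma_i$ at which all later vectors vanish. Integrating over the corresponding entries of $D$ in order, the conditions with $i=i'$ have probability $\ll\prod_{i\le j}\sigma_i^{-2}$.

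Now fix $D$. Write $g_1=qu$, where $u$ belongs to the unipotent group generated by the roots with $\gamma(\sbb)>1$, and $q$ belongs to the opposite parabolic group. Then $\sbb^{-1}q^{\pm1}\sbb$ is bounded. The map $(y_\gamma)\mapsto\log u$ has derivative equal to the identity at $0$ and uniformly bounded second derivatives, so $u$ has a bounded density. In coordinates,
\[
ux=(x_+,\ x_0+Vx_+,\ x_-+Wx_++\text{terms depending only on $V$ and $x$}),
\]
where $V$ is a $(2s-2l)\times l$ matrix and $W$ is skew symmetric. For $x=g_2x^i$, the second component must be $O(1)$ and the third $O(1/T)$. The conditions on $V$ have probability $\ll\prod_{i\le j}\sigma_i^{-(2s-2l)}$. Given $V$, use a Gram--Schmidt basis for the vectors $(g_2x^i)_+$. The $i$th condition then determines $l-i$ new entries of $W$ to within $O(1/(\sigma_iT))$. Altogether the probability is
\[
\ll\prod_{i\le j}\sigma_i^{-2-(2s-2l)}(\sigma_iT)^{-(l-i)}.
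\]

In singular value coordinates, Lebesgue measure on $L^n$ is $\ll\prod_{i\le r}\sigma_i^{n+r+1-2i}\,d\sigma_i/\sigma_i$. The bounded singular values contribute $O(1)$. Since $r\le s$, each dyadic choice of $\sigma_1,\dots,\sigma_j$ contributes
\[
\ll\prod_{i\le j}\sigma_i^{n-s-1}(\sigma_i/T)^{l-i}\ll T^{l(n-s-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Let $j(\bk)$ be the number of singular values $\ge1$ of the matrix with rows $k_i\T$, or $s$ if this number exceeds $s$. One can select $j(\bk)$ rows that form a matrix with least singular value $\gg1$. Hence at least $j(\bk)$ of the $\zeta_i$ are $\gg1$, and \eqref{Pi} gives $P_\bk(A)\ll A^{-j(\bk)}P'_\bk(1)$. It is therefore enough to show, for arbitrary $I$ and $C$, that
\begin{equation}\label{rank}
\sum_{j(\bk)=j}P_\bk(1)\ll K^{s(n-2)-(s-j)(n-s-1)+\e}.
\end{equation}

Consider a solution $(\bk,\xi)$, and let $M$ have rows $\sqrt{\xi_i}\,k_i\T$. Its $n$ columns lie in $\Lambda_\xi=\diag(\sqrt{\xi_i})\Z^{2s}$, and $M\T JM=O(1)$. We claim that $\sa^{-1}\sk M=O(1)$ for some $\sk\in\mathcal K$ and some $\sa$ with $K_i\ll1+\sigma_i(M)$, where $\sigma_i(M)$ are the singular values.

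To see this, let $x$ be a longest vector in $M\Omega$, of length $K_1$. If $K_1$ is bounded there is nothing to prove. Otherwise $\langle Jx,x\rangle\ll1$ shows that, after applying an element of $\mathcal K$, we have $x=K_1e_1+O(1/K_1)$. Every $y\in M\Omega$ satisfies $\langle Jx,y\rangle\ll1$, so its $f_1$-coordinate is $O(1/K_1)$. The projection of $M$ onto $\{e_1,f_1\}^\perp$ therefore satisfies the same hypothesis, and its $i$th singular value is at most $\sigma_{i+1}(M)+O(1)$. The claim follows by induction.

We may round the $K_i$ to powers of a fixed large number $T$. We may also replace $\sk$ by $e^Y\sk$ with $Y$ as in \eqref{rotation}, and these elements have measure $\gg\prod K_i^{-2(s-i)}$. Thus the left side of \eqref{rank} is
\begin{equation}\label{cover}
\ll\sum_{\sa}\prod_iK_i^{2(s-i)}\int_{I^{2s}}\int_{\mathcal K}\nu(\sa^{-1}\sk\Lambda_\xi)^n\,d\sk\,d\xi,
\end{equation}
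where $K_i\ll K$ for $i\le j$ and $K_i\ll1$ for $i>j$.

We bound the integral by the method of \cite[Section 5]{EMM}. Let $\beta_r(\Gamma)$ be the reciprocal of the least covolume of a rank $r$ sublattice of $\Gamma$, with $\beta_0=1$. Then $\nu\asymp\max_r\beta_r$. Let $h$ be as in Lemma \ref{step}, and let $B_l\ge1$ be the bound obtained there. We have
\[
\E_{Y,D}\,\beta_r(h\Gamma)^n\le B_l\,\beta_r(\Gamma)^n+C_T\max_{i\ge1}\big(\beta_{r+i}(\Gamma)\beta_{r-i}(\Gamma)\big)^{n/2}.
\]
Indeed, either the minimizing sublattice remains minimizing for every $h$, or a second primitive sublattice has covolume within a factor $O_T(1)$ of it. In the latter case apply $\covol(L\cap L')\covol(L+L')\le\covol(L)\covol(L')$. For $\varrho>0$ small in terms of $T$, the function $f=\sum_r\varrho^{r(2s-r)}\beta_r^n$ consequently satisfies $\E_{Y,D}f(h\Gamma)\le2B_lf(\Gamma)$.

Apply this successively with the matrices $\sa_R$ having parameters $\min(K_i,R)$, for $R=1,T,T^2,\dots$, and with $l=\#\{i:K_i>R\}$. Note that
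\[
h\,\sa_R^{-1}\sk\Lambda_\xi=\sa_{RT}^{-1}\,e^Y\sk\,e^{D/R^2}\Lambda_\xi.
\]
The factor $e^Y$ is absorbed by the Haar measure on $\mathcal K$. The factor $e^{D/R^2}$ translates $\log\xi$ by $O(R^{-2})$. It is absorbed by enlarging the range of $\log\xi$ by that amount, and the total enlargement is bounded. Taking $T$ large in terms of $\e$, we find that the integral in \eqref{cover} is $\ll K^\e\prod K_i^{n-s-1}$.

Each term of \eqref{cover} is now $\ll K^\e\prod_iK_i^{n+s-1-2i}$. These exponents are at least $n-s-1\ge0$ and have sum $s(n-2)$, which gives \eqref{rank}.
\end{proof}

\section{Theta sums and symplectic lattices}
For a symmetric matrix $B$, put
\[
\theta(B)=\sum_k\phi(k/K)\,e(B[k]/2),\qquad\Gamma_K(B)=\{(h/K,\,K(z-Bh)):h,z\in\Z^n\},
\]
and $\nu_K(B)=\nu(\Gamma_K(B))$. Weyl differencing and Poisson summation give
\begin{equation}\label{weyl}
|\theta(B)|^2\ll K^n\sum_{\|h\|\ll K}\sum_z(1+K\|z-Bh\|)^{-3n}\ll K^n\nu_K(B).
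\end{equation}
A covering argument shows that $\nu_K\ll(K/K_1)^n\nu_{K_1}$ for $1\le K_1\le K$. In particular $\nu_K\ll K^n$.

We have $\Gamma_K(B)=a_Ku(B)\Z^{2n}$, where $a_K(x_1,x_2)=(x_1/K,Kx_2)$ and $u(B)(x_1,x_2)=(x_1,x_2-Bx_1)$ are symplectic. We use the following classical facts; see \cite{Kli}.
\begin{itemize}
\item Every symplectic lattice has the form $\Gamma=\sk\diag(\tau_1,\dots,\tau_n,\tau_1^{-1},\dots,\tau_n^{-1})\mathsf n\Z^{2n}$, with $\sk\in\mathrm U(n)$, a bounded unipotent $\mathsf n$, and $\tau_1\ll\dots\ll\tau_n\ll1$. For $j\le n$, the first $j$ basis vectors have length $O(\tau_j)$ and lie in $\sk(\R^n\times0)$. Moreover $\nu(\Gamma)\asymp\prod\tau_j^{-1}$.
\item In these coordinates the Haar measure is $\prod_j\tau_j^{n+1}\prod_{i<j}(\tau_i/\tau_j)\,d\sk\,d\mathsf n\prod_jd\tau_j/\tau_j$.
\item For uniform $\sk$, the Lagrangian $\sk(\R^n\times0)$ is the graph of a symmetric matrix $S$ with density proportional to $\det(1+S^2)^{-(n+1)/2}$. Writing its eigenvalues as $\tan\vartheta_j$, the angles have density proportional to $\prod_{i<j}|\sin(\vartheta_i-\vartheta_j)|$.
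\item Summing over the primitive Lagrangian sublattices $\Delta$ of $\Gamma$, we have
\begin{equation}\label{eisenstein}
\sum_\Delta\covol(\Delta)^{-n-2}\asymp\nu(\Gamma)^{n+2}.
\end{equation}
This expresses the uniform absolute convergence, on a Siegel set, of the Siegel Eisenstein series with exponent $n+2$.
\end{itemize}

Let $\eta>0$ be a small absolute constant, to be chosen in Section \ref{conclude}, and put $m=\lfloor\eta n\rfloor$.

\begin{Definition}
A symplectic lattice is \textbf{$(\tau,\kappa)$-regular} if the real span of its vectors of length at most $\kappa\tau$ contains a subspace of dimension $n-2m$ on which $\|x_2\|\le\kappa\|x_1\|$.
\end{Definition}

\begin{Lemma}\label{haar}
Suppose that $B$ has a bounded density modulo the integer symmetric matrices. Then $\P(\nu_K(B)\ge U)\ll U^{-n-1}$. For $1\le\kappa\le K$, the probability that $\nu_K(B)\asymp\tau^{-n}$ and $\Gamma_K(B)$ is not $(\tau,\kappa)$-regular is $\ll\tau^{n(n+1)}\kappa^{-m^2/2}$.
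\end{Lemma}
\begin{proof}
Choose $q$ at random near the identity in the group of block upper triangular symplectic matrices. Then $qu(B)\Z^{2n}$ has a bounded density with respect to Haar measure, and so does its translate $(a_Kqa_K^{-1})\Gamma_K(B)$. The off-diagonal block of $a_Kqa_K^{-1}$ is at most $cK^{-2}$, so this matrix changes $\nu$ and $\kappa$ only by bounded factors. It thus suffices to prove both bounds for Haar measure.

The first follows by integrating the density above. For the second, an irregular lattice either has $\tau_{n-m}\gg\kappa\tau$, or has more than $m$ eigenvalues of $S$ exceeding $\kappa$ in absolute value. In the first case
\[
\prod_{i<j}\frac{\tau_i}{\tau_j}\ll\prod_{i<n-m\le j}\frac{\tau_i}{\tau_j}\asymp\prod_{j\ge n-m}\Big(\frac\tau{\tau_j}\Big)^n\ll\kappa^{-mn}.
\]
Keeping the square root of this product for convergence, we gain $\kappa^{-mn/2}$. In the second case $m$ angles lie within $O(1/\kappa)$ of $\pi/2$ modulo $\pi$, which has probability $O(\kappa^{-m(m+1)/2})$.
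\end{proof}

\begin{Lemma}\label{local}
Let $1\le K_1\le K$, and let $B$ be uniform in a cube of side $\asymp K_1^{-2}$ on which $\nu_{K_1}\asymp U_1$. If $U=(K/d)^n$, then $\P(\nu_K(B)\gg U)\ll d^n(U_1/U)^{n+1}$.
\end{Lemma}
\begin{proof}
Put $T=K/K_1$. Then $\Gamma_K(B)=a_Tu(B')\Gamma$, where $\Gamma$ is fixed, $\nu(\Gamma)\asymp U_1$, and $B'$ is uniform in a bounded cube of side $\asymp1$. Write $u(B')=q\sk$ with $q$ block upper triangular and $\sk\in\mathrm U(n)$. Then $a_Tq^{\pm1}a_T^{-1}$ is bounded, and $\sk$ has a bounded density on $\mathrm O(n)\backslash\mathrm U(n)$. So for each Lagrangian $\Delta$, the mean of $(\covol(\Delta)/\covol(a_Tu(B')\Delta))^{n+2}$ is
\[
\ll\int\frac{\det(1+S^2)^{1/2}\,dS}{\det(T^{-2}+T^2S^2)^{(n+2)/2}}\le T^{n(n+2)}\int\frac{dS}{\det(1+T^4S^2)^{(n+1)/2}}\ll T^n.
\]
By \eqref{eisenstein}, the probability in question is $\ll T^n(U_1/U)^{n+2}$. Finally $T^nU_1/U\ll d^n$, because $U_1\ll K_1^n$.
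\end{proof}

\section{Neglecting small values and high frequencies}
In this section and the next, $n$ is sufficiently large. A block can be written as
\[
F(Q)=K^{-(n+1)/2}\int_Ib(\xi)\,\theta(A\xi Q)\,d\xi.
\]
Let $F^\sharp(Q)$ be the integral of $K^{-(n+1)/2}\lambda^{1/2}|\theta(A\xi Q)|$ over those $\xi\in I$ for which $|\theta|^2\ge K^{n+n/25}$. If $A\le K^{11}$, then $|F|\le F^\sharp+O(K^{6+n/50})$. For $2n\le p\le2n+10$ it follows that
\begin{equation}\label{small}
|F|^p\ll(F^\sharp)^p+K^{0.7n}|F|^{2n-24}.
\end{equation}
By \eqref{lowmoment} with $s=n-12$, the last term has integral $O(1/K)$ against any weight.

\begin{Lemma}\label{high}
A tame block with $A\ge K^{11}$ satisfies $\E|F|^{2n+10}\ll1/K$.
\end{Lemma}
\begin{proof}
We may assume that $K$ is large, as $F$ is bounded for bounded $K$. Put $s=n+5$ and $A_0=K^{11}$. Let $F_0$ be the block with parameters $K,A_0$ and $b=(A_0K^2)^{1/2}$ on $I'$. Choose a weight with $\widehat\omega\ge1$ on a large ball. All terms in the expansion of $\int|F_0|^{2s}\omega$ are nonnegative, so Lemma \ref{compare} gives $\E|F|^{2s}\ll\int|F_0|^{2s}\omega$. By \eqref{small} we need only consider $F_0^\sharp$.

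Let $w_U(Q)$ be the measure of the set of $\xi\in I'$ with $|\theta(A_0\xi Q)|^2\asymp K^nU$. Then $F_0^\sharp\ll\sum_UK^6U^{1/2}w_U$, summed over dyadic $U$ with $K^{n/25}\ll U\ll K^n$. By \eqref{weyl} and Lemma \ref{haar}, we have $\int w_U\omega\ll U^{-n-1}$, and the constant term of the trigonometric polynomial $|\theta|^{2n+2}$ is $O(K^{n(n+1)}\log K)$. The frequencies of this polynomial are indexed by integer symmetric matrices of size $O(K^2)$.

Call $(\xi,\xi')$ resonant if $|\xi x+\xi'x'|\le C/A_0$ for some integers $x,x'=O(K^2)$, not both zero. For fixed $\xi$, the resonant $\xi'$ have measure $O(K^2/A_0)=O(K^{-9})$. For a nonresonant pair, only the constant terms contribute to
\[
\int|\theta(A_0\xi Q)|^{2n+2}\,|\theta(A_0\xi'Q)|^{2n+2}\,\omega(Q)\,dQ.
\]
Hence the measure $w'_U(Q)$ of the nonresonant pairs in our level set satisfies $\int w'_U\omega\ll U^{-2n-2}(\log K)^2$. For each $Q$, either $w_U\ll K^{-9}$ or $w_U^2\ll w'_U$. Therefore
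\[
\int(K^6U^{1/2}w_U)^{2s}\omega\ll K^{12s+\e}\big(U^{3-n}+K^{-9(2s-1)}U^4\big)\ll K^{-n}.\qedhere
\]
\end{proof}

As $p_n\le2n+10$, it remains to estimate $F^\sharp$ when $A\le K^{11}$. For dyadic $d$ with $1\le d\ll K^{24/25}$, put
\[
U=(K/d)^n,\qquad\mathcal A(Q)=\{\alpha\in AI:\nu_K(\alpha Q)\asymp U\},\qquad W=K^2\vol\mathcal A(Q).
\]
By \eqref{weyl} we have $F^\sharp\ll\sum_dV_d$, where $V_d=K^{(n-3)/2}A^{-1/2}d^{-n/2}W$. Combining this with \eqref{small}, Lemma \ref{high} and Claim \ref{first} gives the following reduction.

\begin{Claim}\label{second}
The upper bound in Theorem \ref{main} follows if $\E[V_d^{p_n}]\ll1/(Ad)$ whenever $A\le K^{11}$ and $d\ll K^{24/25}$.
\end{Claim}

\section{Concluding the proof of the upper bound}\label{conclude}
Put $H=Ad$. We may assume that $K$, and hence $K/d$, is large. Lemma \ref{haar} gives
\begin{equation}\label{mean}
\E[W]\ll AK^2U^{-n-1}.
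\end{equation}
We will prove that $W\ll H^3$ and that
\begin{equation}\label{tail}
\E\big[W\,\mathbf 1_{W\ge dH^{2/5}}\big]\ll AK^2U^{-n-1}H^{-cn^2}.
\end{equation}
Throughout this section, the constants $c$ and $O(\cdot)$ that appear in exponents of $H$ are absolute.

These bounds suffice. For $p=p_n$ we have $p(n-3)/2=n(n+1)-2$, so the powers of $K$ cancel and
\[
\E[V_d^p]\ll A^{1-p/2}d^{-n(p/2-n-1)}\Big((A^{2/5}d^{7/5})^{p-1}+H^{3(p-1)-cn^2}\Big).
\]
Since $2n+8\le p\le2n+9$, this is $O(1/H)$ for large $n$, as required by Claim \ref{second}.

\begin{Lemma}\label{spectrum}
Let $L\subseteq\R^n\times\R^n$ be isotropic for the symplectic form, and let $Q\in\mathcal Q$. The set of $\alpha$ for which some nonzero $(h,z)\in L$ satisfies $\|z-\alpha Qh\|\le\varrho\|h\|$ has measure $O(\varrho)$.
\end{Lemma}
\begin{proof}
Take two such values $\alpha,\alpha'$, with $\|h\|=\|h'\|=1$. Isotropy gives $|\alpha-\alpha'|\,|h\T Qh'|\le2\varrho$. Since $\R^n$ does not contain $n+1$ nearly $Q$-orthogonal unit vectors, there are at most $n$ values that are pairwise $C\varrho$ apart.
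\end{proof}

For $\alpha\in\mathcal A(Q)$, the lattice $\Gamma_K(\alpha Q)$ has a nonzero vector of length $O(d/K)$. This gives integer vectors with $1\le\|h\|\ll d$ and $\|z-\alpha Qh\|\ll d/K^2$. As $\alpha$ ranges over an interval of length $c/d^2$, the symplectic products of these pairs are integers of absolute value less than $1$. So the pairs span an isotropic space, and Lemma \ref{spectrum} gives
\begin{equation}\label{spacing}
K^2\vol(\mathcal A(Q)\cap\mathcal I)\ll d\qquad\text{for every interval $\mathcal I$ of length at most $d^{-2}$.}
\end{equation}
In particular $W\ll Ad^3\le H^3$.

In proving \eqref{tail} we may assume, by \eqref{mean}, that $H$ is large. We pass to the coarser scale $K_1=dH^{1/400}$. Since $H\ll K^{12}$ and $K/d\gg K^{1/25}$, we have $K_1\le\min(K,H^2)$. At this scale we use the following estimate, whose proof we give afterwards.

\begin{Lemma}\label{many}
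Let $\eta$ be sufficiently small and $n$ sufficiently large. Let $\kappa\asymp H^\eta$ and $K_1^{-1}\ll\tau\ll H^{-1/400}$. Denote by $\mathcal R(Q)$ the set of $\alpha\in AI$ for which $\Gamma_{K_1}(\alpha Q)$ is $(\tau,\kappa)$-regular. Then for each $\alpha\in AI$,
\[
\P\big(\alpha\in\mathcal R(Q),\ K_1^2\vol\mathcal R(Q)\ge H^{1/3}\big)\ll\tau^{n(n+1)}H^{-cn^2}.
\]
\end{Lemma}

\begin{proof}[Proof of \eqref{tail}]
If $\alpha\in\mathcal A(Q)$, then $\nu_{K_1}(\alpha Q)\gg(K_1/d)^n$. So $\nu_{K_1}(\alpha Q)\asymp\tau^{-n}$ for a dyadic $\tau$ in the range of Lemma \ref{many}. Split $\mathcal A(Q)$ into $O(\log H)$ classes, according to $\tau$ and according to whether $\Gamma_{K_1}(\alpha Q)$ is $(\tau,H^\eta)$-regular. By Fubini's theorem and the pigeonhole principle, it suffices to show for each class $\mathcal A'$ and each $\alpha$ that the event
\begin{equation}\label{event}
\alpha\in\mathcal A'(Q),\qquad K^2\vol\mathcal A'(Q)\ge dH^{3/8}
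\end{equation}
has probability $\ll U^{-n-1}H^{-cn^2}$.

Partition $\mathcal Q$ into cubes of side $\asymp1/(AK_1^2)$, and consider those that meet \eqref{event}. A change of $O(K_1^{-2})$ in $B$ affects $\nu_{K_1}(B)$ and the regularity parameter $\kappa$ only by bounded factors. For an irregular class, Lemma \ref{haar} therefore shows that these cubes have total measure
\[
\ll\tau^{n(n+1)}H^{-\eta m^2/2}\le\tau^{n(n+1)}H^{-cn^2}.
\]
For a regular class, \eqref{spacing} shows that $\mathcal A'(Q)$ meets $\gg H^{3/8}$ disjoint subintervals of $AI$ of length $\asymp K_1^{-2}$. With $\kappa=CH^\eta$, these intervals and the point $\alpha$ lie in $\mathcal R(Q')$ for every $Q'$ in the same cube. So Lemma \ref{many} gives the same bound for the total measure.

In each cube, \eqref{event} has relative measure $\ll d^n(\tau^{-n}/U)^{n+1}$ by Lemma \ref{local}. Multiplying the two bounds and using $d^n\le H^n$ completes the proof.
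\end{proof}

\begin{proof}[Proof of Lemma \ref{many}]
Let $\sigma>0$ be a small absolute constant, and put
\[
r=\lceil(\tfrac12+\sigma)n\rceil,\qquad\delta=H^{-1/300},\qquad\ell=C\kappa\tau K_1,\qquad y=\delta/\ell^2.
\]
For small $\eta$ we have $r<n-2m$ and $\kappa K_1^{-2}/y\asymp\kappa^3\tau^2/\delta\ll1$. A vector of length at most $\kappa\tau$ in $\Gamma_{K_1}(B)$ comes from a pair with $\|h\|\le\ell$ and $\|z-Bh\|\ll\ell y$. If $B$ ranges over a set of diameter $O(y)$, the symplectic products of these pairs are $O(\delta)$, so they vanish. Thus all these pairs lie in one isotropic space. We will use this observation twice.

\emph{Choosing $r$ frequencies.} Suppose that $K_1^2\vol\mathcal R(Q)\ge H^{1/3}$. By the observation and Lemma \ref{spectrum}, each interval of length $y$ meets $\mathcal R(Q)$ in measure $O(\kappa K_1^{-2})$. Hence at least $H^{1/4}$ points of the grid $y\Z$ are within $y$ of $\mathcal R(Q)$.

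Put $P=CA\ell^2$. Call a real number bad if one of its first $\lfloor1/\delta\rfloor$ positive multiples is within $1/P$ of an integer. For a fixed grid point $\alpha_i$, the ratio $\alpha_j/\alpha_i$ is bad for
\[
\ll\sum_{q\le1/\delta}q\Big(1+\frac1{q\delta}\Big)\ll\delta^{-2}
\]
grid points $\alpha_j\asymp A$. We can therefore choose $\alpha_1,\dots,\alpha_r$ among our points so that no ratio $\alpha_j/\alpha_i$ with $i<j$ is bad.

If $\beta$ is not bad, Dirichlet's theorem gives a reduced fraction $a/q$ with $1/\delta<q\le P$ and $|q\beta-a|\le1/P$. Splitting into runs of $q$ consecutive integers, we get
\begin{equation}\label{bohr}
\#\{x\in\Z:|x|\ll P,\ \operatorname{dist}(\beta x,\Z)\ll\delta\}\ll\delta P.
\end{equation}

\emph{Choosing one vector at each frequency.} For the regular lattice near $\alpha_j$, the subspace in the definition of regularity projects injectively to the first coordinate. Its dimension exceeds $r$, so we can successively choose $Q$-orthonormal vectors $u_j$ in these projections. The point of the $j$th subspace above $\ell u_j/K_1$ is within $2n\kappa\tau$ of a lattice point. If the constant in $\ell$ is large enough, we obtain integer vectors $h_j,z_j$ with
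\begin{equation}\label{vectors}
\big|h_i\T Qh_j-\ell^2\mathbf 1_{i=j}\big|\le\frac{\ell^2}{2n},\qquad\|z_j-\alpha_jQh_j\|\ll\frac\delta\ell.
\end{equation}
There is enough room in these inequalities for them to persist when $Q$ changes by $O(y/A)$.

\emph{The probability of \eqref{vectors}.} Fix $\alpha_1,\dots,\alpha_r$ as above. We claim that such vectors exist with probability
\begin{equation}\label{unfold}
\ll\delta^{rn}H^{O(1+(2r-n)^2)}.
\end{equation}
Write $Q=X\T X$. The vectors $v_j=Xh_j$ lie in $\Lambda=X\Z^n$, the vectors $w_j=(X^{-1})\T z_j$ lie in the dual lattice $\Lambda^*$, and $\|w_j-\alpha_jv_j\|\ll\delta/\ell$. Fix $|\det X|$ and rescale it to $1$. This multiplies $\ell$ and the $\alpha_j$ by bounded factors and preserves the ratios $\alpha_j/\alpha_i$. It is then enough to bound the mean number of such systems over all unimodular lattices.

The integer matrix $G=(\langle v_i,w_j\rangle)$ satisfies
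\begin{equation}\label{gram}
G_{ij}=\alpha_j\langle v_i,v_j\rangle+O(\delta).
\end{equation}
It is nonsingular, by diagonal dominance in each column, and its entries are $O(P)$. Also $G_{ij}=(\alpha_j/\alpha_i)G_{ji}+O(\delta)$. By \eqref{bohr} there are $\ll P^{r(r+1)/2}\delta^{r(r-1)/2}$ possible matrices $G$. For each of them, the nearly orthogonal frames $V=(v_1,\dots,v_r)$ that satisfy \eqref{gram} have volume $\ll\ell^{nr}(\delta/P)^{r(r+1)/2}$.

Let $L$ be the real span of $V$. Write $V=V_0M$, where $V_0$ is a basis of $\Lambda\cap L$ and $M$ is a nonsingular integer matrix, taken modulo $\GL_r(\Z)$ on the left. Then $G=M\T G_0$, where $G_0$ is the integer matrix of inner products between $V_0$ and the $w_j$. So $M$ corresponds to a subgroup of $\Z^r/G\Z^r$ of index $\iota=|\det M|$.

Siegel's unfolding \cite{Sie} expresses the mean of a sum over primitive frames $V_0$ as a constant times an integral over $V_0\in\R^{n\times r}$, followed by the invariant average over the lattices in which $V_0$ is primitive. Here $dV_0=\iota^{-n}dV$. The inner average includes all shears fixing $L$. Under these shears, the lifts to $\Lambda^*$ of the basis dual to $V_0$ have independent uniform components in the torus $L^\perp/(\Lambda^*\cap L^\perp)$, whose volume is $\asymp\ell^r/\iota$. Since $G_0$ is nonsingular, the same holds for the $r$ integer combinations prescribed by its columns. The components of the $w_j$ in $L^\perp$ must be $O(\delta/\ell)$. So the mean number of choices for $(w_j)$ is $\ll((\delta/\ell)^{n-r}\iota/\ell^r)^r$.

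When we multiply these bounds, the powers of $P$ and $\ell$ cancel. The mean number of systems is
\[
\ll\delta^{rn}\max_G\sum_{\mathcal S\le\Z^r/G\Z^r}|\mathcal S|^{r-n},
\]
where we used duality to replace the index of a subgroup by its order. Let $q$ be a prime. In an abelian $q$-group of rank at most $r$ whose type has conjugate partition $(a_i)$, the number of subgroups with conjugate partition $(b_i)$ is $O_r(\prod_iq^{b_i(a_i-b_i)})$; this follows from Birkhoff's formula \cite{But}. As $a_i\le r$,
\[
b_i(a_i-b_i+r-n)\le\tfrac14\max(a_i+r-n,0)^2\le a_i\frac{(2r-n)^2}{4r}.
\]
The number of types and the product of the implied constants are controlled by the divisor bound. So the sum over $\mathcal S$ is $\ll|\det G|^{\e+(2r-n)^2/(4r)}$. Since $|\det G|\ll P^r\ll H^{6r}$, this proves \eqref{unfold}.

\emph{The condition $\alpha\in\mathcal R(Q)$.} Partition $\mathcal Q$ into cubes of side $\asymp y/A$. There are $H^{O(n)}$ tuples of grid points. By \eqref{unfold}, the cubes containing a form with $K_1^2\vol\mathcal R(Q)\ge H^{1/3}$ have total measure $\ll\delta^{rn}H^{O(n+\sigma^2n^2)}$.

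On one cube, $B=\alpha Q$ varies by $O(y)$, so the observation provides a fixed isotropic space, of dimension at most $n$. If $\alpha\in\mathcal R(Q)$, this space has a subspace of dimension $n'=n-2m$ on which $\|z-Bh\|\le\kappa K_1^{-2}\|h\|$. At the cost of doubling $\kappa$, we may take the subspace from an $H^{-10}$-net in the Grassmannian, which has $H^{O(mn)}$ elements. Each element determines the restriction of $B$ to an $n'$-dimensional space to within $O(\kappa K_1^{-2})$. Since $\tau\gg H^{-2}$, the relative measure of the condition $\alpha\in\mathcal R(Q)$ in the cube is
\[
\ll H^{O(mn)}(\kappa^3\tau^2/\delta)^{n'(n'+1)/2}\ll H^{O(\eta n^2)}(\tau^2/\delta)^{n(n+1)/2}.
\]
The probability in the lemma is therefore
\[
\ll\tau^{n(n+1)}H^{-\sigma n^2/300+O(n+\sigma^2n^2+\eta n^2)}.
\]
We finish by choosing first $\sigma$ small, then $\eta$ small, and then $n$ large.
\end{proof}

This completes the proof of the upper bound in Theorem \ref{main}.

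\section{Proof of Theorem \ref{limit}, Corollary \ref{variance} and the lower bound}\label{last}

\begin{Lemma}\label{rational}
If $L_0$ has nonempty interior, then for all large $t$ we have $|E_X(t)|\gg t^{n-2}$ on a subset of $L_0$ of measure $\gg t^{-(n-1)(n+2)}$.
\end{Lemma}
\begin{proof}
Choose an interior point of $L_0$ whose form is a multiple of an integer matrix $Q_0$. Consider the nearby forms $Q=x(Q_0+B)$. Here $x$ ranges over a small fixed interval, and $B$ over the ball of radius $ct^{-2}$ in a hyperplane transversal to $Q_0$. The corresponding lattices in $L_0$ have measure $\gg t^{-n(n+1)+2}$.

Fix $B$, and let $t^2/x$ run through an interval $[j+\frac14,j+\frac34]$ with $j\in\Z$. The count is constantly equal to $\#\{k:Q_0[k]\le j\}$, while the volume term has derivative $\asymp t^{n-2}$ with respect to $t^2/x$. So $|E_X(t)|\gg t^{n-2}$ on at least half of each such interval.
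\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $2n-2\le p<2n$. By \eqref{lowmoment} with $s=n-1$ and by \eqref{trivial},
\[
\|S_K\|_p^p\ll K^{(p-2n+2)(n-1)/2-(n-1)+\e}\ll K^{-c}.
\]
Similarly $\|S'_A\|_p\ll\min(t^{-c},t^nA^{-1/p})$. Thus $t^{-(n-1)/2}E_X(t)$ is bounded in $L^p$ for every $p<2n$, and it differs from $\sum_{K\le K_0}S_K$ by $O(K_0^{-c})+o(1)$ in $L^2$. For fixed $K$, formula \eqref{bessel} gives
\[
S_K=\frac1{\pi|\det X|}\sum_{k\neq0}\varphi(\|k\|_X/K)\,\frac{\cos(2\pi t\|k\|_X-(n+1)\pi/4)}{\|k\|_X^{(n+1)/2}}+o(1).
\]

Let $k_1,\dots,k_j$ be pairwise nonproportional, and let $\Phi(X)=\sum m_i\|k_i\|_X$ with integers $m_i$ that are not all zero. This is a real analytic function of $Q^{-1}$. It is nonconstant, because along a generic line the functions $\sqrt{Q^{-1}[k_i]}$ have distinct branch points. So $\Phi$ maps absolutely continuous measures to absolutely continuous measures. By the Riemann--Lebesgue lemma, $\E_0[f(X)e(t\Phi(X))]\to0$ for every bounded measurable $f$.

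By Weyl's criterion, any finitely many of the phases $t\|k\|_X$, indexed by primitive pairs $\pm k$, become uniform modulo $1$, independent of each other and of $X$. Letting first $t$ and then $K_0$ tend to infinity proves the convergence in law.

Convergence of the $p$th moment follows whenever a higher moment is bounded. This covers $p<2n$, and also $p<p_n$ when $n\ge n_0$, by the upper bound in Theorem \ref{main}.

Finally, let $n\ge4$ and $p\ge p_n$. Given $X$, group the terms of $Z$ by primitive directions. This writes $Z$ as a sum of independent centered variables with square summable uniform bounds, so all its moments are finite by Hoeffding's inequality. Convergence of the $p$th moment to that of $Z$ would therefore make $|t^{-(n-1)/2}E_X(t)|^p$ uniformly integrable as $t\to\infty$. Lemma \ref{rational} shows that it is not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{variance}]
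Take $p=2$. The cosines in $Z$ belonging to $k$ and $k'$ have covariance $1/2$ if $k'=\pm k$, and covariance $0$ otherwise.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Since $Z$ is not almost surely zero, convergence in law gives $\E_0[|E_X(t)|^p]\gg t^{p(n-1)/2}$. Lemma \ref{rational} supplies the second term.
\end{proof}

\end{document}
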